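\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The volumetric zone conjecture in dimensions three and four]{The volumetric zone conjecture in dimensions three and four, and Gaussian minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunisky conjectured that $n$ zones of equal width cover the largest possible part of a sphere when their central hyperplanes are evenly spaced around a common axis. We prove this for the spheres in $\R^3$ and $\R^4$, for every number of zones and every width, and we determine the equality case. It follows that the matrix $(\cos(\pi(i-j)/n))_{ij}$ stochastically minimizes the smallest absolute coordinate of a Gaussian vector among all correlation matrices of rank at most four. In higher dimensions the conjecture remains open. There we obtain a lower bound that, for many variables of equal variance, improves a comparison inequality of Gordon, Litvak, Sch\"utt and Werner. The proofs combine the distance to feasibility of a random conic problem with exact formulas from integral geometry and a rank bound for sign vectors.
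\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $a_1,\dots,a_n$ be unit vectors in $\R^d$. The distance from a point $x$ to the union of the hyperplanes $a_i^\perp$ is
\[ m(x):=\min_{1\le i\le n}|\ip{a_i}{x}| . \]
This paper asks which arrangement makes that distance smallest for a random point. If the point is uniform on the sphere, the question is one of partial covering. If it is Gaussian, the question asks for the extremal correlation structure of a minimum of absolute values, a quantity that the inequalities of Slepian and Gordon do not order.

We state the results in these two settings in Sections~\ref{sec:intro-zones} and~\ref{sec:intro-gauss}. Both come from one monotonicity property, valid in all dimensions, which is described in Section~\ref{sec:intro-method}.

\subsection{Partial coverings by zones}\label{sec:intro-zones}

The \emph{zone} with unit normal $a$ and half-width $t$ is the set
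\[ Z(a,t):=\{x\in S^{d-1} : |\ip{a}{x}|\le \sin t\}. \]
We call $a_1,\dots,a_n$ \emph{evenly spaced} if, up to order, signs and an orthogonal transformation,
\[ a_j=\big(\cos\tfrac{\pi j}{n},\ \sin\tfrac{\pi j}{n},\ 0,\dots,0\big),\qquad j=1,\dots,n . \]
Evenly spaced zones cover the sphere as soon as $t\ge\pi/(2n)$. Fejes T\'oth~\cite{FT} conjectured that no $n$ equal zones of smaller width do, and this was proved by Jiang and Polyanskii~\cite{JP}. The \emph{volumetric zone conjecture} of Kunisky~\cite{Kun} asserts that, at every width, evenly spaced zones have the union of largest measure. The case $d=2$ is trivial. We settle the next two cases, which include the ordinary sphere of Fejes T\'oth's question. Throughout, $\sigma$ is the uniform probability measure on $S^{d-1}$.

\begin{theorem}\label{thm:zones}
Let $d\in\{3,4\}$, $n\ge2$ and $0<t<\pi/(2n)$. For all unit vectors $a_1,\dots,a_n\in\R^d$,
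\begin{equation}\label{eq:zones}
 \sigma\Big(\bigcup_{i=1}^n Z(a_i,t)\Big)\le 1-\frac{2n}{\pi}\int_t^{\pi/(2n)}\Big(1-\frac{\sin^2t}{\sin^2v}\Big)^{(d-2)/2}dv .
\end{equation}
Equality holds if and only if the vectors are evenly spaced.
\end{theorem}

Integrating over the radius gives the corresponding comparison for every rotation invariant measure on $\R^3$ or $\R^4$. For example, $n$ planks of equal width that are centered at the center of a solid ball cover the most volume when they are evenly spaced.

\subsection{Gaussian minima}\label{sec:intro-gauss}

Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector with unit variances, and let $X^{\cos}$ be the one with covariance matrix $(\cos(\pi(i-j)/n))_{ij}$. Kunisky~\cite{Kun} conjectured that $X^{\cos}$ minimizes $\Expect\min_i|X_i|^p$ for all $p>0$, and observed that this would follow from the volumetric zone conjecture.

\begin{corollary}\label{cor:gauss}
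If the covariance matrix of $X$ has rank at most four, then for all $t\geq0$,
\[ \Prob\big\{\min_i|X_i|\ge t\big\}\ge\Prob\big\{\min_i|X_i^{\cos}|\ge t\big\} . \]
In particular, for $n\le4$ and every $p>0$, the vector $X^{\cos}$ minimizes $\Expect\min_i|X_i|^p$ over all correlation matrices.
\end{corollary}

Without a restriction on the rank we obtain a weaker bound. Let $\varphi$ be the standard Gaussian density. For $n\ge2$ define $\ell_n>0$ by
\[ 2n\int_0^{\ell_n}\varphi(u)\,(1-u/\ell_n)\,du=1 . \]
The integral increases from $0$ to $1/2$ with its upper limit and lies between $\varphi(\ell_n)\ell_n/2$ and $\varphi(0)\ell_n/2$. Hence $\ell_n\ge\sqrt{2\pi}/n$ and $\ell_n=O(1/n)$.

\begin{theorem}\label{thm:anyrank}
Let $n\ge2$, and let $X$ be any centered Gaussian vector in $\R^n$ with unit variances. For all $t\ge0$,
\begin{equation}\label{eq:anyrank}
 \Prob\big\{\min_i|X_i|\ge t\big\}\ \ge\ 2n\int_t^\infty\varphi(u)\Big(1-\frac{u}{\ell_n}\Big)_+du\ \ge\ e^{-\ell_n^2/2}\Big(1-\frac{nt}{\sqrt{2\pi}}\Big)_+^2 .
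\end{equation}
If $g_1,\dots,g_n$ are independent standard Gaussians, then for all $p>0$,
\begin{equation}\label{eq:moments}
 \Expect\min_i|g_i|^p\le e^{\ell_n^2/2}\,\frac{\Gamma(p+3)}{2^{p+1}}\,\Expect\min_i|X_i|^p .
\end{equation}
\end{theorem}

Gordon, Litvak, Sch\"utt and Werner~\cite{GLSW} proved~\eqref{eq:moments} with the constant $\Gamma(p+2)$, in a setting that also allows unequal variances. The limit of our constant as $n\to\infty$ is smaller for every $p>0$. For $p=1$ it is $3/2$ in place of $2$, and for $p=2$ it is $3$ in place of $6$. Kunisky's conjecture predicts the limits $4/\pi$ and $6/\pi$.

\subsection{The depth profile and the distance to feasibility}\label{sec:intro-method}

Assume that no two of the $a_i$ are parallel. Choose one of the $n$ great spheres, a point on it, and one of its two sides, all uniformly at random. Walk away from that great sphere at a right angle, and stop when another great sphere of the arrangement is equally close. Let $T$ be the tangent of the distance walked. We call
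\[ c(\tau):=\Prob\{T\le\tau\} \]
the \emph{depth profile} of the arrangement. It determines the distribution of $m$.

\begin{theorem}\label{thm:profile}
Let $d\ge4$ and $n\ge2$. For every arrangement, $c(\tau)/\tau$ is nonincreasing on $(0,\infty)$.
\end{theorem}

For evenly spaced vectors in $\R^4$ the variable $T$ is uniform on an interval, by Archimedes' theorem on the area of a spherical zone. This is why Theorem~\ref{thm:profile} yields a sharp result in dimension four. An inversion formula then carries the result down to dimension three.

The method has a parallel in the work of Amelunxen and Lotz~\cite{AL}. They express the distance of an infeasible conic problem to feasibility as a restricted singular value, and they set exact integral-geometric formulas to work alongside comparison inequalities. We consider a family of feasibility problems that share one random input. Removing two zones from the sphere leaves up to four convex wedges, and for each wedge we ask whether a random two-dimensional subspace meets it. When it does not, the restricted singular value selects a nearest point of the wedge. Integral geometry tells us how often this point avoids all other zones. When the selected points are listed in order of their distance to feasibility, their sign vectors turn out to be linearly independent. So there are at most $n$ of them, and the expectation of this bound gives Theorem~\ref{thm:profile}.

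\subsection{Context and contributions}

\subsubsection{Minima and zones}
Interest in Gaussian minima goes back to a question of Mallat and Zeitouni on nonlinear approximation~\cite{MZ,LT}. By \v{S}id\'ak's inequality, independent coordinates maximize $\Expect\max_i|X_i|$. An example of van Handel with $n=3$, recorded in~\cite{MZ}, shows that they do not minimize $\Expect\min_i|X_i|$. Litvak~\cite{Lit} proposed the regular simplex as the minimizer. Kunisky~\cite{Kun} disproved this for $n=4$ and formulated the two conjectures above.

The covering theorem of Jiang and Polyanskii builds on Bang's lemma, and Ortega-Moreno~\cite{OM} gave a different proof for equal widths. These arguments produce an uncovered point, but they do not give the sharp measure of the uncovered set. To our knowledge, the volumetric conjecture was open in every dimension $d\geq3$.

\subsubsection{Contributions}
The new results are Theorem~\ref{thm:profile}, the inequality behind it (Proposition~\ref{prop:key}), and their consequences stated above. We do not prove the volumetric conjecture for $d\ge5$.

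Several ingredients are classical. The intersection counts are instances of the spherical Crofton formula~\cite{SW}, and the passage from $S^3$ to $S^2$ is an Abel inversion. The monotonicity in Theorem~\ref{thm:profile} is of the type found by Kneser~\cite{Kne} for parallel volumes. The rank bound uses the triangular criterion of the linear algebra method, applied to the incidence vectors of a signed graph~\cite{Zas}. It was suggested by the greedy construction of a minimum spanning forest~\cite{Kru}. The proofs below are self-contained.

\section{The depth profile}\label{sec:profile}

Section~\ref{sec:law} expresses the distribution of $m$ through the depth profile. Section~\ref{sec:wedges} computes the derivative of the profile as a sum over wedges. In this section and the next we assume $d\ge4$, $n\ge2$, and $a_i\ne\pm a_j$ for $i\neq j$.

\subsection{The distribution of the distance}\label{sec:law}

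Let $A:=\{\pm a_1,\dots,\pm a_n\}$. For $a\in A$ let $\sigma_a$ be the uniform probability measure on $S_a:=S^{d-1}\cap a^\perp$. We use the coordinates
\[ \nu_a(y,u):=y\cos u+a\sin u,\qquad y\in S_a,\quad |u|<\tfrac\pi2 . \]
In these coordinates $d\sigma=\kappa_d\cos^{d-2}u\,du\,d\sigma_a(y)$, where $\kappa_d$ is a normalizing constant and $\kappa_4=2/\pi$. For $0<t<\pi/2$ put
\[ U_t:=\{x\in S^{d-1} : m(x)\ge\sin t\} . \]

For $b\in A\setminus\{\pm a\}$ let $b'$ be the normalized projection of $b$ onto $a^\perp$, and let
\[ \beta_{ab}:=\sqrt{\frac{1-\ip ab}{1+\ip ab}} . \]
Writing $b=\ip ab\,a+\sqrt{1-\ip ab^2}\;b'$, we find
\begin{equation}\label{eq:threshold}
 \ip{b}{\nu_a(y,t)}\ge\sin t\iff \ip{b'}{y}\ge\beta_{ab}\tan t ,
\end{equation}
and the same holds with strict inequalities. For $y\in a^\perp$ define
\begin{equation}\label{eq:T}
 T_a(y):=\min\big\{\ip{b'}{y}/\beta_{ab} \;:\; b\in A\setminus\{\pm a\},\ \ip by\ge0\big\} .
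\end{equation}
The point $\nu_a(y,t)$ lies in $U_t$ exactly when~\eqref{eq:threshold} holds for one member of each pair $\pm b$. Therefore
\begin{equation}\label{eq:exposed}
 \nu_a(y,t)\in U_t\iff T_a(y)\ge\tan t .
\end{equation}
The depth profile and its complement are
\[ c(\tau)=\frac1{2n}\sum_{a\in A}\sigma_a\{T_a\le\tau\},\qquad s(\tau):=1-c(\tau) . \]
The distribution of $T_a$ has no atoms, and it agrees with that of $T_{-a}$.

\begin{proposition}\label{prop:law}
If $x$ is uniform on $S^{d-1}$, then $\arcsin m(x)$ has the density
\[ 2n\,\kappa_d\,\cos^{d-2}u\;s(\tan u),\qquad 0<u<\tfrac\pi2 . \]
\end{proposition}

\begin{proof}
For almost every $x$ there is exactly one $a\in A$ with $\ip ax=m(x)$. By~\eqref{eq:exposed}, the point $x=\nu_a(y,u)$ with $u>0$ satisfies this equation if and only if $T_a(y)\ge\tan u$. Integrate over $y$ and sum over $a$.
\end{proof}

\begin{example}[evenly spaced vectors]\label{ex:even}
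Let $\alpha:=\pi/(2n)$. For fixed $a$ all the vectors $b'$ lie on one line. In each of its two directions the largest value of $\beta_{ab}$ is $\cot\alpha$, attained when $\ip ab=-\cos(\pi/n)$. Thus $T_a(y)=|\ip{b'}{y}|\tan\alpha$. A coordinate of a uniform point of $S^2$ is uniform on $[-1,1]$, so for $d=4$ the profile is
\begin{equation}\label{eq:c0}
 c_0(\tau)=\min\{1,\tau\cot\alpha\} .
\end{equation}

In any dimension $d\ge3$ we have $m(x)=r\sin v$, where $r$ is the length of the projection of $x$ onto the plane of the $a_i$, and $v$ is uniform on $[0,\alpha]$ and independent of $r$. Since $\Prob\{r\ge z\}=(1-z^2)^{(d-2)/2}$ for $0\le z\le1$, evenly spaced vectors give equality in~\eqref{eq:zones}.
\end{example}

\subsection{Wedges and ridges}\label{sec:wedges}

Fix $0<t<\pi/2$ and put $\tau:=\tan t$. For $a\in A$ consider the cap $C_a:=\{x\in S^{d-1}:\ip ax\ge\sin t\}$. Let $\mathcal W$ be the set of unordered pairs $\{a,b\}\subset A$ with $b\ne\pm a$, where $\{a,b\}$ and $\{-a,-b\}$ are identified. For each $w\in\mathcal W$ we fix a representative $\{a,b\}$, write $\beta_w:=\beta_{ab}$, and define the \emph{wedge} and its \emph{ridge} by
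\[ W_w:=C_a\cap C_b,\qquad E_w:=\partial C_a\cap\partial C_b . \]

Suppose that $\tau\beta_w<1$. By~\eqref{eq:threshold} the wedge has interior points, and the ridge is a sphere of dimension $d-3$. The orthogonal maps that fix $a$ and $b$ act transitively on the ridge. Call $x\in E_w$ \emph{exposed} if $|\ip{a_l}{x}|>\sin t$ for every $a_l\notin\{\pm a,\pm b\}$. Let $\xi_w=\xi_w(t)$ be the probability that a uniform point of $E_w$ is exposed. If $\tau\beta_w\ge1$, we set $\xi_w:=0$.

Let $F(z):=\Prob\{|y_1|\le z\}$, where $y$ is uniform on $S^{d-2}$. On $(0,1)$ the derivative $F'(z)$ is proportional to $(1-z^2)^{(d-4)/2}$. As $d\geq4$, the function $F$ is Lipschitz and concave on $[0,\infty)$.

\begin{proposition}\label{prop:derivative}
The profile $c$ is Lipschitz, and for almost every $\tau=\tan t$,
\[ n\,c'(\tau)=\sum_{w\in\mathcal W}\xi_w\,\beta_w\,F'(\tau\beta_w) . \]
\end{proposition}

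\begin{proof}
Fix $a$. The vector $b'/\beta_{ab}$ determines $b$, so the linear forms in~\eqref{eq:T} are distinct. Hence the minimum is almost surely attained by a unique $b$.

Let $w$ be the class of $\{a,b\}$. The variable $\ip{b'}{y}/\beta_w$ has density $\frac12\beta_wF'(\tau\beta_w)$ at $\tau$. Conditionally on this value, $\nu_a(y,t)$ is uniform on $\partial C_a\cap\partial C_b$. By~\eqref{eq:threshold}, the vector $b$ is the unique minimizer exactly when this point is exposed. So $T_a$ has density $\sum_b\frac12\xi_w\beta_wF'(\tau\beta_w)$. Each $w$ comes from four ordered pairs $(a,b)$, and averaging over the $2n$ choices of $a$ gives the claim.
\end{proof}

\section{A random feasibility problem}\label{sec:feas}

In this section we prove the following inequality and deduce Theorem~\ref{thm:profile} from it.

\begin{proposition}\label{prop:key}
For $0<t<\pi/2$ and $\tau=\tan t$,
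\[ \sum_{w\in\mathcal W}\xi_w\,F(\tau\beta_w)\le n\,c(\tau) . \]
\end{proposition}

We fix $t$, consider only wedges with $\tau\beta_w<1$, and abbreviate
\[ q:=\cos^{d-2}t,\qquad s:=s(\tau),\qquad F_w:=F(\tau\beta_w) . \]
Let $L\subset\R^d$ be a uniformly random two-dimensional subspace, and let $\Gamma:=L\cap S^{d-1}$. For $x\in S^{d-1}$ let $\rho(x)=\rho(-x)$ be the angular distance from $x$ to $\Gamma$.

In the language of~\cite[Section~2]{AL}, we have $L=\ker B$ for a matrix $B$ with orthonormal rows, and $\sin\rho(x)=\|Bx\|$. The minimum of $\sin\rho$ over $W_w$ is then the singular value of $B$ restricted to the cone over $W_w$. It vanishes exactly when the problem $Bx=0$, $x\in W_w$, is feasible.

Section~\ref{sec:feasible} counts the feasible instances, and Section~\ref{sec:infeasible} locates the nearest points for the infeasible ones. Section~\ref{sec:rank} bounds the two counts together.

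\subsection{Feasible instances}\label{sec:feasible}

For $a\in A$, the projection $\Pi_La$ almost surely has norm strictly between $0$ and $1$. The function $\ip a\cdot$ then has a unique local maximizer on $\Gamma$, namely
\[ \frac{\Pi_La}{\|\Pi_La\|}=:\nu_a(y_a,u_a),\qquad \sin u_a=\|\Pi_La\| . \]
The variable $\|\Pi_La\|^2$ has the beta distribution with parameters $1$ and $(d-2)/2$, so
\begin{equation}\label{eq:cap}
 \Prob\{\Gamma\cap C_a\ne\emptyset\}=\Prob\{u_a\ge t\}=q .
\end{equation}
The distribution of $L$ is invariant under the orthogonal maps that fix $a$. Hence $y_a$ is uniform on $S_a$ and independent of $u_a$. If $\Gamma$ meets $C_a$, it almost surely crosses $\partial C_a$ in exactly two points. The same invariance therefore gives, for Borel sets $Y\subseteq S_a$,
\begin{equation}\label{eq:crofton}
 \Expect\,\#\big(\Gamma\cap\nu_a(Y,t)\big)=2q\,\sigma_a(Y) .
\end{equation}
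In particular, $\Gamma$ almost surely avoids all the sets $\partial C_a\cap\partial C_b$ with $a\neq b$.

For $x\in U_t$ let $\varepsilon(x)\in\{\pm1\}^n$ be the vector of the signs of the $\ip{a_i}{x}$. The points of $\Gamma\cap U_t$ with a given sign vector form an intersection of arcs shorter than a half-circle, and hence a single arc or the empty set. So $\Gamma\cap U_t$ consists of $N$ antipodal pairs of arcs, for some $N\geq0$, and distinct arcs have distinct sign vectors.

\begin{lemma}\label{lem:feasible}
We have $\Expect N=nqs$ and $\Prob\{\Gamma\cap W_w\ne\emptyset\}=q(1-F_w)$.
\end{lemma}

\begin{proof}
Almost surely the $2N$ arcs have $4N$ distinct endpoints. These are the points of $\Gamma\cap U_t\cap\partial C_a$ for $a\in A$, and each belongs to exactly one $a$. By~\eqref{eq:exposed} and~\eqref{eq:crofton}, their expected number is $2q\cdot2ns$.

Likewise, if $\Gamma\cap W_w$ is nonempty, it is almost surely an arc with two endpoints. These are the points of $\Gamma$ on $\partial C_a\cap C_b$ and on $\partial C_b\cap C_a$. By~\eqref{eq:threshold}, each of these sets has relative measure $(1-F_w)/2$ in the boundary of its cap. By~\eqref{eq:crofton}, the expected number of endpoints is $2q(1-F_w)$.
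\end{proof}

\subsection{Infeasible instances}\label{sec:infeasible}

If $u_a<t$, put $p_a:=\nu_a(y_a,t)$. The function $\arcsin\ip a\cdot$ is $1$-Lipschitz on the sphere and at most $u_a$ on $\Gamma$. Hence $p_a$ minimizes $\rho$ on $C_a$, the minimum is $t-u_a$, and every minimizer lies on $\partial C_a$. Since $y_a$ is uniform, $p_a$ almost surely lies on the boundary of no other cap.

Define the events
\[ G_i:=\{u_{a_i}<t\ \text{ and }\ p_{a_i}\in U_t\},\qquad i=1,\dots,n . \]
By~\eqref{eq:exposed}, \eqref{eq:cap} and the independence of $y_a$ and $u_a$,
\begin{equation}\label{eq:Gi}
 \sum_{i=1}^n\Prob(G_i)=n(1-q)s .
\end{equation}

We next show that a nearest point of a wedge either lies on the ridge or is one of the points $p_a$.

\begin{lemma}\label{lem:nearest}
Let $W_w=C_a\cap C_b$. The following holds almost surely. If $\Gamma\cap W_w=\emptyset$ and $x\notin E_w$ minimizes $\rho$ on $W_w$, then either $u_a<t$ and $x=p_a$, or $u_b<t$ and $x=p_b$.
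\end{lemma}

\begin{proof}
By symmetry we may assume $\ip bx>\sin t$, so that $W_w$ coincides with $C_a$ near $x$. Let $\delta:=\rho(x)>0$. We have $\delta<\pi/2$ because $W_w$ has interior points. Let $z\in\Gamma$ be at distance $\delta$ from $x$.

The point $x$ is a local minimizer on $C_a$ of the distance to $z$. So it lies on $\partial C_a$, and the geodesic from $x$ to $z$ leaves the cap along the outer normal. That is, $x=\nu_a(y,t)$ and $z=\nu_a(y,t-\delta)$ for some $y\in S_a$.

Let $z'=\nu_a(y',u')\in\Gamma$ be close to $z$. The point $\nu_a(y',t)$ is close to $x$, so it lies in $W_w$. Its distance from $z'$ is $t-u'$, and minimality of $\delta$ gives $u'\le t-\delta$. Thus $z$ is a local maximizer of $\ip a\cdot$ on $\Gamma$. It follows that $y=y_a$ and $u_a=t-\delta$.
\end{proof}

Let $H_w$ be the event that $\Gamma\cap W_w=\emptyset$ and that all minimizers of $\rho$ on $W_w$ lie on $E_w$. Let $G_w\subseteq H_w$ be the event that, in addition, at least one minimizer is exposed.

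\begin{lemma}\label{lem:Gw}
We have $\Prob(G_w)\ge\xi_wF_w$.
\end{lemma}

\begin{proof}
By~\eqref{eq:threshold} and~\eqref{eq:cap}, the event that $u_a<t$ and $p_a\in W_w$ has probability $(1-q)(1-F_w)/2$. The same holds for $b$. Lemmas~\ref{lem:feasible} and~\ref{lem:nearest} now give
\[ \Prob(H_w)\ge1-q(1-F_w)-(1-q)(1-F_w)=F_w . \]

Let $Q$ be a uniformly random orthogonal map that fixes $a$ and $b$, independent of $L$. Then $QL$ has the same distribution as $L$. Fix $L$ in $H_w$ and a minimizer $x$ for $L$. The plane $QL$ is again in $H_w$, and $Qx$ is a minimizer for it. The point $Qx$ is uniform on $E_w$, so $QL$ is in $G_w$ with probability at least $\xi_w$. Averaging over $L$ yields $\Prob(G_w)\ge\xi_w\Prob(H_w)$.
\end{proof}

\subsection{A rank bound}\label{sec:rank}

There are up to $n(n-1)$ events $G_w$, but few of them can occur together.

\begin{lemma}\label{lem:rank}
Almost surely,
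\[ N+\sum_{i=1}^n1_{G_i}+\sum_{w}1_{G_w}\le n . \]
\end{lemma}

\begin{proof}
We exhibit that many linearly independent sign vectors in $\R^n$. Let $P$ consist of the points of $\Gamma\cap U_t$ together with the points $p_{a_i}$ for which $G_i$ occurs. Let $V_0$ be the span of $\{\varepsilon(x):x\in P\}$.

(1) We claim that $\dim V_0\ge N+\sum_i1_{G_i}$.

Suppose first that some $G_i$ occurs. Since $U_t\subseteq C_{a_i}\cup C_{-a_i}$, we have $N=0$, and $p_{a_i}$ minimizes $\rho$ on $U_t$. If $G_j$ also occurred for some $j\ne i$, then $p_{a_j}$ would be another minimizer on $U_t$. It would therefore lie on the boundary of $C_{a_i}$ or of $C_{-a_i}$, which has probability zero. So $N+\sum_i1_{G_i}=1\le\dim V_0$.

Suppose next that no $G_i$ occurs and that $N\ge1$. Choose points $z_1,\dots,z_N$ in $N$ consecutive arcs of $\Gamma\cap U_t$, and put $z_{N+1}:=-z_1$. Along the half-circle from $z_1$ to $z_{N+1}$, each form $\ip{a_i}\cdot$ changes sign exactly once. The $N$ vectors $\varepsilon(z_{k+1})-\varepsilon(z_k)\in V_0$ are therefore nonzero and have disjoint supports. This proves the claim.

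(2) Let $w_1,\dots,w_K$ be the wedges for which $G_w$ occurs, and choose an exposed minimizer $x_k\in E_{w_k}$ for each. Number them so that
\[ 0<\rho(x_1)\le\dots\le\rho(x_K) . \]
We claim that $\varepsilon(x_k)$ is not in the span of $V_0$ and $\varepsilon(x_1),\dots,\varepsilon(x_{k-1})$.

Write the representative of $w_k$ as $\{\eta a_i,\eta'a_j\}$ with $\eta,\eta'\in\{\pm1\}$, and put $v:=\eta e_i+\eta'e_j\in\R^n$. For $x\in U_t$,
\[ \ip{v}{\varepsilon(x)}\ne0\iff x\in W_{w_k}\cup(-W_{w_k}) . \]
In particular, $\ip{v}{\varepsilon(x_k)}\ne0$.

Now let $x\in P\cup\{x_1,\dots,x_{k-1}\}$. The points of $P$ minimize $\rho$ on $U_t$, so in all cases $\rho(x)\le\rho(x_k)$. If $\ip{v}{\varepsilon(x)}\ne0$, then one of $\pm x$ minimizes $\rho$ on $W_{w_k}$. Since $H_{w_k}$ occurs, that point lies on $E_{w_k}$. Almost surely no point of $P$ lies on the boundaries of two caps, so $x\notin P$. An exposed point $x_l$ lies on the boundaries of only the two caps that define $W_{w_l}$. Hence $x=x_l$ would force $w_l=w_k$, which is false for $l<k$.

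So $v$ is orthogonal to $V_0$ and to all the earlier sign vectors, but not to $\varepsilon(x_k)$. This proves the claim, and therefore $\dim V_0+K\le n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take expectations in Lemma~\ref{lem:rank}. By Lemma~\ref{lem:feasible}, equation~\eqref{eq:Gi} and Lemma~\ref{lem:Gw},
\[ nqs+n(1-q)s+\sum_w\xi_wF_w\le n . \]
The first two terms add up to $ns=n-n\,c(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Since $F$ is concave and $F(0)=0$, we have $zF'(z)\le F(z)$. Propositions~\ref{prop:derivative} and~\ref{prop:key} give, for almost every $\tau$,
\[ n\tau c'(\tau)=\sum_w\xi_w\,\tau\beta_wF'(\tau\beta_w)\le\sum_w\xi_wF(\tau\beta_w)\le n\,c(\tau) . \]
The function $c(\tau)/\tau$ is locally Lipschitz, and its derivative is almost everywhere nonpositive.
\end{proof}

\section{Comparing arrangements}\label{sec:compare}

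We now derive the results of Sections~\ref{sec:intro-zones} and~\ref{sec:intro-gauss}. In proving the inequalities we may assume that no two of the $a_i$ are parallel, because replacing a repeated hyperplane by a new one can only decrease $m$.

\subsection{Zones}

Let $\alpha:=\pi/(2n)$, $0<t<\alpha$ and $h:=\sin t$. We regard $\R^3$ as a subspace of $\R^4$, and we express both cases of Theorem~\ref{thm:zones} as integrals over $S^3$. Define functions $\psi_3,\psi_4$ that vanish on $[0,h]$ and satisfy
\[ \psi_4(z):=1,\qquad \psi_3(z):=\frac{z^2-h^2/2}{z\sqrt{z^2-h^2}},\qquad z>h . \]

\begin{lemma}\label{lem:kernel}
Let $d\in\{3,4\}$.
\begin{enumerate}
\item If $a_1,\dots,a_n\in\R^d$ and $x$ is uniform on $S^3$, then the part of $S^{d-1}$ not covered by the zones $Z(a_i,t)$ has measure $\Expect\psi_d(m(x))$.
\item We have $\psi_d(z)\ge1$ for $z>h$.
\item For $0<v\le\pi/2$,
\[ \int_0^v\psi_d(\sin u)\sin u\cos u\,du=\frac{\sin^2v}{2}\,M(v),\qquad M(v):=\Big(1-\frac{h^2}{\sin^2v}\Big)_+^{(d-2)/2} . \]
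\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are immediate for $d=4$, so let $d=3$.

(1) The projection of $x$ onto $\R^3$ is $r\theta$, where $\theta$ is uniform on $S^2$, and $r$ is independent of $\theta$ with density $\frac4\pi r^2(1-r^2)^{-1/2}$ on $(0,1)$. We have $m(x)=r\,m(\theta)$. If $\mu\le h$, then $\Expect\psi_3(r\mu)=0$. If $\mu>h$, the substitution $\zeta=r^2\mu^2$ gives
\[ \Expect\psi_3(r\mu)=\frac{2}{\pi\mu^2}\int_{h^2}^{\mu^2}\frac{(\zeta-h^2/2)\,d\zeta}{\sqrt{(\zeta-h^2)(\mu^2-\zeta)}}=\frac2{\mu^2}\Big(\frac{\mu^2+h^2}{2}-\frac{h^2}{2}\Big)=1 . \]
Hence $\Expect\psi_3(m(x))=\Prob\{m(\theta)>h\}$.

(2) This is the inequality between the arithmetic and geometric means of $z^2$ and $z^2-h^2$.

(3) For $z>h$, the derivative of $\frac12z\sqrt{z^2-h^2}$ is $z\psi_3(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zones}]
Let $c$ be the depth profile of the arrangement in $\R^4$, and let $c_0$ be the profile~\eqref{eq:c0}. By Example~\ref{ex:even}, the right-hand side of~\eqref{eq:zones} is the measure covered by evenly spaced zones. Let $\Delta$ be the right-hand side minus the left-hand side. Put $\lambda:=M(\alpha)\in(0,1)$. Proposition~\ref{prop:law} and Lemma~\ref{lem:kernel}(1) give
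\begin{equation}\label{eq:Delta}
 \Delta=\frac{4n}{\pi}\int_0^{\pi/2}\big(\psi_d(\sin u)-\lambda\big)\big(c_0(\tan u)-c(\tan u)\big)\cos^2u\,du .
\end{equation}
The term with $\lambda$ contributes nothing, because both densities from Proposition~\ref{prop:law} integrate to one. We split the integral at $\alpha$.

For $u\ge\alpha$ we have $c_0(\tan u)=1$ and $\psi_d(\sin u)\ge1>\lambda$. The integrand is therefore nonnegative there.

For $0<u\le\alpha$ write $c_0(\tan u)-c(\tan u)=k(u)\tan u$, where
\[ k(u):=\cot\alpha-\frac{c(\tan u)}{\tan u} . \]
This function is bounded and continuous, and it is nondecreasing by Theorem~\ref{thm:profile}. By Lemma~\ref{lem:kernel}(3),
\[ \Xi(v):=\int_0^v\big(\psi_d(\sin u)-\lambda\big)\sin u\cos u\,du=\frac{\sin^2v}{2}\big(M(v)-M(\alpha)\big) . \]
So $\Xi$ vanishes at $0$ and at $\alpha$, and it is negative in between. After integration by parts, the integral in~\eqref{eq:Delta} over $(0,\alpha)$ equals
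\[ \int_0^\alpha k\,d\Xi=-\int_0^\alpha\Xi\,dk\ge0 . \]
This proves~\eqref{eq:zones}.

Now suppose that equality holds. The uncovered set is then open and nonempty. If two normals were parallel, we could move one of the two zones o so that it passes through an uncovered point, contradicting~\eqref{eq:zones}. So the argument above applies, and both parts of~\eqref{eq:Delta} vanish. The part over $u\ge\alpha$ gives $c(\tan\alpha)=1$, and the other part shows that $k$ is constant. Thus $c=c_0$. For $d=4$ we have $F'=1$ on $(0,1)$, so Proposition~\ref{prop:derivative} yields, for almost every small width $t'$,
\begin{equation}\label{eq:slope}
 n\cot\alpha=\sum_w\xi_w(t')\,\beta_w .
\end{equation}

Consider a plane spanned by two of the $a_i$, and suppose that it contains exactly $j\ge2$ of them. The corresponding hyperplanes cut space into $j$ antipodal pairs of sectors, with angles $\theta_1,\dots,\theta_j$ that sum to $\pi$. Each pair defines an element $w=\{a,b\}$ of $\mathcal W$ with $\beta_w=\cot(\theta_l/2)$.

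For such $w$ we have $\xi_w(t')\to1$ as $t'\to0$. Indeed, every other normal in the plane has the form $\pm(\lambda_1a+\lambda_2b)$ with $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2>1$, so its zone misses the ridge. A zone whose normal is outside the plane covers a fraction of the ridge that tends to zero.

By convexity, $\sum_l\cot(\theta_l/2)\ge j\cot(\pi/(2j))$. With $z=1/j$,
\[ \frac{\cot(\pi/(2j))}{j-1}=\frac{z}{\sin(\pi z/2)}\cdot\frac{\sin(\pi(1-z)/2)}{1-z} , \]
and both factors are strictly increasing in $z$. Summing over the planes and using $\sum j(j-1)=n(n-1)$, we obtain from~\eqref{eq:slope}
\[ n\cot\alpha\ge\sum j\cot\frac{\pi}{2j}\ge\sum j(j-1)\,\frac{\cot\alpha}{n-1}=n\cot\alpha . \]
Equality forces a single plane with $j=n$. By strict convexity, all its angles are equal. The vectors are therefore evenly spaced.
\end{proof}

\subsection{Gaussian vectors}

We write $X_i=\ip{a_i}{g}$, where the $a_i$ are unit vectors and $g$ is a standard Gaussian vector in $\R^d$. Then $\min_i|X_i|=m(g)$.

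\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
We can take $d=4$. Then $m(g)=\|g\|\,m(g/\|g\|)$, and the two factors are independent. By Theorem~\ref{thm:zones}, the second factor is stochastically smallest for evenly spaced vectors; widths $t\ge\pi/(2n)$ need no argument, since evenly spaced zones then cover the sphere. The Gram matrix of the evenly spaced vectors is the covariance matrix of $X^{\cos}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyrank}]
Take $d\ge4$. For $y\in a^\perp$ and $u>0$, the computation leading to~\eqref{eq:exposed} shows that $m(y+ua)=u$ if and only if $T_a(y)\ge u$. The function $T_a$ is positively homogeneous. As in Proposition~\ref{prop:law}, it follows that $m(g)$ has the density
\[ 2n\,\varphi(u)\big(1-\bar c(u)\big),\qquad \bar c(u):=\Expect\,c(u/R), \]
where $R$ has the chi distribution with $d-1$ degrees of freedom.

By Theorem~\ref{thm:profile}, $\bar c(u)/u$ is nonincreasing. Since also $\bar c\le1$, there is a $u_0\ge0$ such that $\bar c(u)\ge\min\{1,u/\ell_n\}$ for $u<u_0$, with the reverse inequality for $u>u_0$. So the density of $m(g)$ lies below the probability density $2n\varphi(u)(1-u/\ell_n)_+$ to the left of $u_0$, and above it to the right. This gives the first inequality in~\eqref{eq:anyrank}.

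The middle term of~\eqref{eq:anyrank} is at least $n\ell_n\varphi(\ell_n)(1-t/\ell_n)_+^2$. The second inequality follows from $\ell_n\ge\sqrt{2\pi}/n$.

Integrating~\eqref{eq:anyrank} against $pt^{p-1}$ gives
\[ \Expect\min_i|X_i|^p\ge e^{-\ell_n^2/2}\,\frac{2}{(p+1)(p+2)}\Big(\frac{\sqrt{2\pi}}{n}\Big)^p . \]
The Gaussian tail is log-concave, so $\Prob\{|g_1|\ge t\}\le e^{-2\varphi(0)t}$, and hence
\[ \Expect\min_i|g_i|^p\le\Gamma(p+1)\Big(\frac{\sqrt{2\pi}}{2n}\Big)^p . \]
These two estimates imply~\eqref{eq:moments}.
\end{proof}

\section{Conclusion}

Ordering the wedges of an arrangement by their distance to feasibility leads to a linear inequality for its depth profile. In $\R^3$ and $\R^4$ this inequality is strong enough to identify the best partial covering by equal zones. We close with two questions that it leaves open.

\textbf{Higher dimensions.} Proposition~\ref{prop:key} is an equality for evenly spaced vectors in every dimension $d\geq4$, as long as $t<\pi/(2n)$. For $d\ge5$ the loss comes from the estimate $zF'(z)\le F(z)$, which is then sharp only as $z\to0$. Can one show that wedges with small $\tau\beta_w$ never bring Proposition~\ref{prop:key} close to equality once a fixed part of the sphere is covered? Random subspaces of dimension three and higher are a natural tool for this.

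\textbf{Unequal widths.} The inequality of~\cite{GLSW} allows arbitrary variances, which correspond to zones that grow at different rates. Lemma~\ref{lem:feasible} counts all boundary points with the same weight, whereas that problem calls for a weighted count. Is there a weighted form of Lemma~\ref{lem:rank} that improves the constant $\Gamma(p+2)$ for all choices of variances?

\end{document}
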